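# Bounded susceptibility of entanglement at a phase transition between MBL phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the response of eigenstate entanglement to interactions at the spin-glass to paramagnet critical point of the disordered transverse-field Ising chain. Moudgalya, Huse and Khemani found that this "susceptibility of entanglement" grows on chains of up to 14 spins, and argued that it diverges. We prove, for their model and disorder distribution, that it stays bounded as the chain grows. The bound holds for all eigenstates at once. The mechanism is that matrix elements between low-energy orbitals are as small as the orbital energies, while distant resonances act as rotations on one side of the entanglement cut. Any instability of this critical point is therefore invisible to the second-order entanglement response.

## I. Introduction

Many-body localized (MBL) systems can sustain order in highly excited eigenstates [1], so one can ask for the nature of a transition between two MBL phases. The basic example is the disordered transverse-field Ising chain. Without interactions, its spin glass and paramagnet meet at an infinite-randomness critical point (CP), where the localization length diverges at zero single-particle energy [2].

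Strong-disorder renormalization treats interactions at this CP as irrelevant [3]. Numerical work instead finds an intervening thermal region [4–7], whose origin is disputed. Sahay *et al.* [5] gave a counting estimate according to which two-body resonances do not proliferate. Laflorencie, Lemarié and Macé [6] appealed to non-perturbative avalanches [8]. Moudgalya, Huse and Khemani [4] argued for a *perturbative* instability. They introduced the susceptibility of entanglement $\chi_S$, observed its growth for $L\le14$, and attributed a divergence to two- and four-orbital resonances. To our knowledge, the behavior of $\chi_S$ at large $L$ has remained undetermined.

We show that $\chi_S$ does not diverge. We keep every term of the second-order expansion and make no assumption about level statistics.

Several tools come from earlier work. These are the random-walk picture of low-energy orbitals [9], relative perturbation theory for bidiagonal matrices [10], fractional moments [11], and the deduction of level-spacing bounds from Wegner bounds in one dimension [12]. Small denominators for chains with diagonal disorder were bounded in Ref. [13]. Here we need bounds relative to energies as small as $e^{-\sqrt L}$, and we derive them below.

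Section II states the result and Sec. III expands the entropy. Section IV describes the orbitals, and Sec. V sums the resonant processes. The appendices prove the estimates used along the way.

## II. Model and Main Result

Consider an open chain of an even number $L$ of spins,

$$
H=\sum_i\left(J_i\sigma^x_i\sigma^x_{i+1}+h_i\sigma^z_i\right)+\lambda\sum_i\left(\sigma^z_i\sigma^z_{i+1}+\sigma^x_i\sigma^x_{i+2}\right)\equiv H_0+\lambda V, \tag{1}
$$

with all $J_i,h_i$ independent and uniform on $[0,1]$. This is the critical model of Ref. [4]. The spectrum of $H_0$ is almost surely simple (App. C). The half-chain second Rényi entropy of the $n$th eigenstate therefore has an expansion

$$
S^{(n)}(\lambda)=S_0^{(n)}+\lambda S_1^{(n)}+\tfrac12\lambda^2S_2^{(n)}+\cdots .
$$

The susceptibility $\chi_S(E,L)$ is the median of $S_2^{(n)}$ over samples and over eigenstates near energy $E$.

**Theorem.** *There are constants $C,c>0$ such that, for every even $L$ and every $y\ge2$,*

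$$
\mathbb P\Big(\max_n\big(|S_1^{(n)}|+|S_2^{(n)}|\big)>y\Big)\le C(\ln y)^{-c}. \tag{2}
$$

Choose $y$ so that the right side is below $1/2$. Then $|\chi_S|\le y$ for all $L$, whatever rule selects eigenstates within each sample. Here samples have equal weight. In the infinite-temperature window, pooling all eigenstates also gives a bounded median, since that window holds a fraction $1-O(1/L)$ of the states of every sample.

Below, $C$ and $c$ denote positive constants, independent of $L$ and $n$, which may change from line to line.

A Jordan–Wigner transformation gives Majorana operators $\gamma_x$ on $\Lambda_L=\{-L+1,\dots,L\}$, with the cut between $0$ and $1$. With suitable signs,

$$
H_0=i\!\!\sum_{x\text{ odd},\,y\text{ even}}\!\!M(x,y)\gamma_x\gamma_y,\qquad V=\sum_x\kappa_x\gamma_x\gamma_{x+1}\gamma_{x+2}\gamma_{x+3}.
$$

The only nonzero entries of $M$ are $M(x,x+1)=M(x+1,x)=t_x$, which are independent and uniform on $[0,1]$. The proof applies to any real $\kappa_x$ with $|\kappa_x|\le1$.

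An orbital $p$ consists of an energy $E_p>0$ and real unit vectors $u_p$ on odd sites and $v_p$ on even sites, with $Mu_p=E_pv_p$ and $Mv_p=E_pu_p$. Put

$$
f_p=u_p+v_p,\qquad a_p=\sum_xu_p(x)\gamma_x,\qquad b_p=\sum_xv_p(x)\gamma_x .
$$

Then $H_0=\sum_pE_p\,ia_pb_p$. An eigenstate $|n\rangle$ is specified by the signs $ia_pb_p=z_p$.

## III. Perturbative Expression of $\chi_S$

For a nonempty set $K$ of orbitals, let $|K\rangle=\prod_{p\in K}a_p|n\rangle$. Up to normalization, the perturbed state is

$$
|n\rangle+\lambda\sum_Kg_K|K\rangle+\lambda^2\sum_K\alpha_K|K\rangle+\cdots,\qquad g_K=\frac{\langle K|V|n\rangle}{\Delta_K},\quad \Delta_K=2\sum_{p\in K}z_pE_p .
$$

The coefficients are real. Only $|K|=2,4$ contribute to $g_K$, and only $|K|\le8$ to $\alpha_K$ (Apps. A and B).

View a state $\psi$ as a matrix between the two halves. In Schatten norms its entropy is $S(\psi)=-\ln(\|\psi\|_4^4/\|\psi\|_2^4)$. Let $e_K$ and $c_{KK'}$ be the first and second real derivatives of $S$ at $|n\rangle$ in the directions $|K\rangle,|K'\rangle$. Then

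$$
S_1=\sum_Ke_Kg_K,\qquad S_2=\sum_Kc_{KK}g_K^2+\sum_{K\ne K'}c_{KK'}g_Kg_{K'}+2\sum_Ke_K\alpha_K . \tag{3}
$$

This is the decomposition used in Ref. [4]. We bound every sum in it absolutely.

Call $a_p$ or $b_p$ *$\delta$-left* if its wavefunction has norm at most $\delta$ on the right half, and define *$\delta$-right* likewise. Call $p$ *$\delta$-resolved* if each of $a_p,b_p$ is $\delta$-left or $\delta$-right. The two may lie on opposite sides.

**Lemma 1.** *For sets of at most eight orbitals:*

1. *$|e_K|,|c_{KK'}|\le C$.*
2. *Let $p$ be $\delta$-resolved. Then $|e_K|\le C\delta$ if $p\in K$, and $|c_{KK'}|\le C\delta$ if $p$ lies in exactly one of $K,K'$.*
3. *Suppose one Majorana can be chosen from each orbital of $K$ so that all are $\delta$-left or all are $\delta$-right. Suppose the number of $b$'s chosen is even when $|K|=2$, or odd when $|K|=4$. Then $|c_{KK}|\le C\delta$.*

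*Proof.* Use the norm $\max(\|\psi\|_2,\|\psi\|_4/\|n\|_4)$. By Hölder's inequality, the first three derivatives of $S$ are bounded by absolute constants within distance $1/2$ of $|n\rangle$. Unitaries that factor across the cut preserve both this norm and $S$.

A Majorana whose wavefunction lies on one side is such a unitary, because its Jordan–Wigner string contributes at most the parity of the left half. Splitting wavefunctions at the cut shows that $a_p$ and $b_p$ have operator norm at most $\sqrt2$. This proves part 1. It also shows that a $\delta$-left or $\delta$-right Majorana is within $C\delta$ of a one-sided one.

For part 2, $z_pia_pb_p$ is within $C\delta$ of a product unitary $Z$. Up to errors $O(\delta)$, $Z$ fixes $|n\rangle$ and multiplies $|K\rangle$ by $-1$ if $p\in K$ and by $+1$ otherwise. Differentiating $S(Z\psi)=S(\psi)$ once and twice gives the claims.

For part 3, let $B$ be the product of the chosen Majoranas, multiplied by $i$ if $|K|=4$. It is anti-Hermitian with $B^2=-1$. Since $b_p|n\rangle=-iz_pa_p|n\rangle$, we have $B|n\rangle=\pm|K\rangle$. Moreover, $B$ is within $C\delta$ of an anti-Hermitian $\tilde B$ acting on one half. Because $S$ is invariant under rescaling of $\psi$,

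$$
0=\partial_\theta^2S\big(e^{\theta\tilde B}|n\rangle\big)\big|_{\theta=0}=c_{KK}+O(\delta).\qquad\square
$$

## IV. Orbitals at the Critical Point

Define a random walk by $U(0)=0$ and $U(x+1)-U(x)=(-1)^x\ln t_x$. For an interval $I$, let $\operatorname{osc}I=\max_IU-\min_IU$.

We first restrict $M$ to a box $\Lambda_N$, with $N$ even. Call an orbital of the box *inner* if $|f_p(x)|>e^{-N^{0.47}}$ for some $|x|\le N^{0.996}$. The exponents are not optimized.

**Proposition 2.** *There is a constant $C_0$ such that the following hold in $\Lambda_N$ with probability at least $1-CN^{-c}$.*

- **(P1)** *Every $t_x\ge N^{-2}$.*
- **(P2)** *$|\sum_{p\in K}\pm E_p|\ge N^{-C_0}\max_KE_p$ for all signs and all $1\le|K|\le6$.*
- **(P3)** *$|f_p(x)f_p(y)|\le e^{N^{0.4}}E_p^{-1}e^{-\operatorname{osc}[x,y]}$ for all $p$ and $x\le y$.*
- **(P4)** *Every inner orbital has $E_p\ge e^{-N^{0.499}}$, and has $|f_p|\le e^{-N^{0.4996}}$ at both ends of the box.*
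- **(P5)** *$|f_p(x)f_p(y)|\le e^{-N^{0.47}}$ for all $p$, whenever $x\le-N^{0.995}$ and $y\ge N^{0.995}$ have equal parity.*

Appendices C and D prove this proposition.

Fix a large $R$, and suppose $L>R$. Starting from $N_k=L$, let $N_{j-1}$ be the smallest even integer at least $N_j^{0.999}$. Stop at the first value $N_0\le R$. Proposition 2 holds in all these boxes together with probability at least $1-CR^{-c}$. We work on this event, which does not depend on $n$. Write

$$
\delta(N)=e^{-N^{0.46}}.
$$

**Proposition 3.** *Each orbital of the full chain can be assigned a range $N_p\in\{N_0,\dots,N_k\}$ such that, for each scale $N=N_j$:*

- **(R1)** *If $N<L$, the orbitals with $N_p\le N$ correspond one-to-one to the inner orbitals of $\Lambda_N$. Their $u_p,v_p,E_p$ agree to within $e^{-N^{0.4995}}$.*
- **(R2)** *If $N_p=N>N_0$, then $p$ is $\delta(N)$-resolved, and $f_p$ has norm at most $\delta(N)$ on $|x|\le N^{0.995}$.*
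- **(R3)** *If $N_p\le N^{0.99}$, then $f_p$ has norm at most $\delta(N)$ on $|x|>N^{0.992}$.*

The proof is in App. E. In particular, at most $N$ orbitals have range at most $N$. The range of a set is $N_K=\max_{p\in K}N_p$.

## V. Resonant Processes

Reference [4] treated the matrix element and the energy gap of two low-energy orbitals as comparable stretched exponentials, either of which may be larger. In fact the eigenvalue equation ties them together. Appendix A shows that, with $N=N_K$,

$$
|g_K|\le N^C\,O_K+\delta(N), \tag{4}
$$

where the overlap $O_K$ is

$$
O_K=\begin{cases}\displaystyle\sum_{|x-y|\in\{0,2\}}|f_p(x)f_q(y)|,&K=\{p,q\},\\[3ex]\displaystyle\Big(\max_KE_p\Big)\sum_x\prod_{p\in K}\big(|f_p(x)|+|f_p(x+1)|\big),&|K|=4.\end{cases}
$$

Thus $|g_K|\le N^C$, and stretched-exponentially strong resonances are absent. At second order, App. B gives

$$
|\alpha_K|\le e^{N_K^{0.45}}. \tag{5}
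$$

We now sum Eq. (3). Consider a term whose largest range is $N\ge R^2$, and call a quantity *negligible* if it is $O(e^{-N^{0.45}})$.

Suppose $K$ contains an orbital of range $N$ and one of range at most $N^{0.99}$. Then (R2), (R3) and Eq. (4) give

$$
|g_K|\le N^C\delta(N). \tag{6}
$$

For the diagonal terms $c_{KK}g_K^2$ we may therefore assume that all ranges in $K$ exceed $N^{0.99}$. By (R2), each of their Majoranas then lies on one side, up to an error $\delta(N^{0.99})$. This error remains negligible after multiplication by $N^C$.

**Two-orbital processes.** Let $K=\{p,q\}$. If $a_p,a_q$ lie on the same side, or $b_p,b_q$ do, then $c_{KK}$ is negligible by Lemma 1(3). Otherwise $u_p,u_q$ lie on opposite sides, and so do $v_p,v_q$. All four are small near the cut, and $O_K$ involves only sites of equal parity. Hence $g_K$ is negligible.

**Four-orbital processes.** If $a_p$ and $b_p$ lie on opposite sides, Eq. (A1) at the cut, with $q=p$, gives $E_p\le2\delta(N_p)^2$. So $g_K$ is negligible if all four orbitals straddle the cut.

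Otherwise some orbital $p$ lies entirely on one side, say the left. If another lies entirely on the right, the overlap makes $g_K$ negligible. If none does, every orbital of $K$ has a left Majorana. We can choose between $a_p$ and $b_p$ to make the number of $b$'s odd, so $c_{KK}$ is negligible by Lemma 1(3).

**Cross terms.** Let $K\ne K'$. If they differ in an orbital of range greater than $N^{0.99}$, then $c_{KK'}$ is negligible by Lemma 1(2). Otherwise both contain an orbital of range $N$, and one contains an orbital of range at most $N^{0.99}$. Equation (6) applies to that set.

There are at most $N^C$ terms at scale $N$, and the remaining factors in each are at most $N^C$. The scales $N\ge R^2$ therefore contribute $O(1)$ to the two quadratic sums in Eq. (3). The smaller scales contribute at most $R^C$.

**Linear terms.** For $N_K>N_0$, Lemma 1(2) and (R2) give $|e_K|\le C\delta(N_K)$. By Eq. (5),

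$$
\sum_K|e_K|\big(|g_K|+|\alpha_K|\big)\le R^Ce^{R^{0.45}}+\sum_{j\ge1}N_j^C\,e^{N_j^{0.45}-N_j^{0.46}} .
$$

**Completion of the proof.** For $L>R$ we have shown that, with probability at least $1-CR^{-c}$,

$$
\max_n\big(|S_1^{(n)}|+|S_2^{(n)}|\big)\le e^{R^2}. \tag{7}
$$

For $L\le R$, with probability at least $1-C/R$ every $t_x\ge R^{-2}$, and every denominator of at most six orbitals exceeds $R^{-C}$ times its largest energy, by Eq. (C2). Equation (A3) then gives $E_p\ge R^{-CR}$. Lemma 1(1) and Eq. (B1) give Eq. (7) directly. Setting $y=e^{R^2}$ proves the theorem. $\square$

## VI. Concluding Remarks

The susceptibility of entanglement at the Ising CP is bounded uniformly in system size. Because our bounds are absolute, the same holds for the two approximations to it used in Ref. [4], namely $\sum_Kc_{KK}g_K^2$ and its largest term. The growth observed there is a finite-size effect.

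The theorem does not establish localization at fixed $\lambda>0$, since it takes $\lambda\to0$ before $L\to\infty$. It is compatible with the thermal region seen in Refs. [4–7], and with an avalanche instability. It shows that the two- and four-orbital processes do not produce the proposed divergence.

Our constants are too crude to locate the size at which $\chi_S$ levels off. We have also not treated orders beyond the second, or the von Neumann entropy.

## Appendix A: Matrix elements

### Low-energy bilinears

Let $\Pi_y$ project onto sites $\le y$, and let $y_o,y_e$ be the odd and even ends of the bond $(y,y+1)$. Evaluating $\langle u_p,[\Pi_y,M]v_q\rangle$ in two ways gives

$$
t_y\,u_p(y_o)v_q(y_e)=\pm\big(E_q\langle u_p,\Pi_yu_q\rangle-E_p\langle v_p,\Pi_yv_q\rangle\big). \tag{A1}
$$

For an interval $I$, write $P_I(z)=\det(z-M_I)$, and let $P$ be this polynomial for the whole chain or box. By Cramer's rule, the resolvent for $x\le y$ is

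$$
G(x,y;z)=t_x\cdots t_{y-1}\,\frac{P_{<x}(z)P_{>y}(z)}{P(z)} . \tag{A2}
$$

If $|I|$ is even, applying this to $M_I$ at $z=0$ shows that the nonzero entries of $M_I^{-1}$ have modulus $e^{\pm(U(x)-U(y))}$. The smallest positive eigenvalue $\eta_I$ of $M_I$ therefore satisfies

$$
\eta_I\ge|I|^{-1}e^{-\operatorname{osc}I}. \tag{A3}
$$

For odd $|I|\ge3$ the same bound follows by deleting an end site and interlacing.

Now let $I=[x,y]$ and $E_p,E_q\le\omega$. Suppose first that $x,y$ have opposite parity. Solve the eigenvalue equation on $I$ with $M_I^{-1}$, whose diagonal vanishes. This gives

$$
|f_p(x)|\le\eta_I^{-1}\big(\sqrt2E_p+t_y|f_p(y+1)|\big).
$$

Multiplying by $|f_q(y)|$ and using Eq. (A1),

$$
|f_p(x)f_q(y)|\le4\omega/\eta_I. \tag{A4}
$$

If $x,y$ have equal parity, let $\tilde f_p$ be the restriction of $f_p$ to the sites of that parity in $I$. Then $\|M_I\tilde f_p\|\le E_p$. The kernel of $M_I$ is spanned by a unit vector $\zeta$ on those sites, with $|\zeta(x')|\propto e^{(-1)^{x}U(x')}$. Hence

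$$
\tilde f_p=\beta_p\zeta+\text{error},\qquad|\beta_p|\le1,\qquad\|\text{error}\|\le\min(1,E_p/\eta_I). \tag{A5}
$$

Define $\phi_{\pm p}=u_p\pm z_pv_p$ and $\epsilon_{\pm p}=\pm z_pE_p$, so that $M\phi_\mu=\epsilon_\mu\phi_\mu$ for signed indices $\mu$. Equations (A3)–(A5) give, for either parity and $|\epsilon_\mu|,|\epsilon_\nu|\le\omega$,

$$
|\phi_\mu(x)\phi_\nu(y)-\phi_\mu(y)\phi_\nu(x)|\le C\omega\,|I|\,e^{\operatorname{osc}I}. \tag{A6}
$$

### The interaction

Let $d_p=(a_p-iz_pb_p)/2$, which annihilates $|n\rangle$, and let $d_{-p}=d_p^\dagger$. Then $\gamma_x=\sum_\mu\phi_\mu(x)d_\mu$ on odd sites, with an extra factor $i$ on even sites.

Contractions between distinct sites of equal parity vanish. Normal ordering $V$ therefore gives a constant, and quadratic and quartic terms with real antisymmetric coefficients

$$
V(\mu,\nu)=-\langle\phi_{-\mu},F\phi_\nu\rangle,\qquad V(\mu_1,\dots,\mu_4)=-\sum_x\kappa_x\det\big[\phi_{\mu_i}(x+j)\big]_{j=0,\dots,3}.
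$$

The Hartree–Fock matrix $F$ is real and symmetric. Its entries have modulus at most $3$ and vanish unless $|x-y|\in\{1,3\}$. We use nothing else about it.

Work in a box $\Lambda_N$ satisfying (P1). There we can write

$$
F=MX+X^TM, \tag{A7}
$$

where $X$ has entries bounded by $N^C$ and supported on $|x-y|\in\{0,2\}$. Indeed, setting $X(x+1,x+3)=F(x,x+3)/t_x$ matches the third-neighbor entries. A diagonal part contributes $t_x[X(x,x)+X(x+1,x+1)]$ to each bond, so the nearest-neighbor entries can be matched recursively. It follows that

$$
\langle\phi_\mu,F\phi_\nu\rangle=\epsilon_\mu\langle\phi_\mu,X\phi_\nu\rangle+\epsilon_\nu\langle X\phi_\mu,\phi_\nu\rangle. \tag{A8}
$$

For the quartic term, the eigenvalue equation and column operations give

$$
\det\big[\phi_{\mu_i}(x+j)\big]=\frac{\det\big[\epsilon\phi(x+1),\,\phi(x+1),\,\phi(x+2),\,\epsilon\phi(x+2)\big]}{t_xt_{x+2}} . \tag{A9}
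$$

Dividing Eqs. (A8) and (A9) by the denominator bound (P2) gives $|g_K|\le N^CO_K$ in the box.

The coefficients of $V$ are multilinear in the wavefunctions, with bounds in $\ell^2$ independent of $L$. By (R1) and (P4), passing from the box to the full chain changes $g_K$ by at most $N^C\exp(CN^{0.499}-N^{0.4995})$. This proves Eq. (4).

We need two more bounds in the box. First,

$$
|V(\mu_1,\dots)|\le N^C\times\big(\text{second smallest }|\epsilon_{\mu_i}|\big). \tag{A10}
$$

For two indices this follows from Eq. (A8). For four, expand the determinant along its two lowest-energy rows and use Eq. (A6).

Second, for a triple $T$ of signed indices, expansion along the first row gives $V(\mu,T)=\sum_x\phi_\mu(x)\Phi_T(x)$. Each cofactor has two columns at sites $y,y+2$, and the second may be replaced by $\epsilon\phi(y+1)/t_{y+1}$. If $r$ is the orbital of largest energy in $T$, then

$$
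|\Phi_T(x)|\le N^CE_r\max_{|x'-x|\le3}|f_r(x')|. \tag{A11}
$$

## Appendix B: Second-order amplitudes

Write the perturbed state in the standard coupled-cluster form $\exp(\lambda A_1+\lambda^2A_2+\cdots)|n\rangle$. Here $A_1=\sum g_Kd_K^\dagger$, $A_2=\sum\tau_Kd_K^\dagger$, and $d_K^\dagger=\prod_{p\in K}d_p^\dagger$.

Then $\alpha_K$ equals $\tau_K$ plus a bounded number of products $g_{K_1}g_{K_2}$ over partitions of $K$. The second-order equation is

$$
\Delta_K\tau_K=\langle K|[V,A_1]|n\rangle=\sum\pm\,V(-K_1,T)\,\frac{V(-T,-K_2)}{\Delta_{T\cup K_2}} . \tag{B1}
$$

The sum runs over partitions $K=K_1\sqcup K_2$ and nonempty sets $T$ disjoint from $K_2$. It vanishes for $|K|>6$.

Let $N=N_K$ and $\omega=\max_KE_p$. By (P2) and (R1), Eq. (5) follows if the right side of Eq. (B1) has modulus at most $N^Ce^{N^{0.441}}\omega$.

### Reduction to a box

Let $N'$ be the smallest scale at least $N^{1.1}$, or $L$ if there is none. Then $N'\le N^{1.102}$. If $N'=L$, no reduction is needed. Otherwise $\omega\ge\frac12e^{-N^{0.499}}$ by (R1) and (P4).

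Consider a term with $N_T>N'$. Both factors contain an orbital of range $N_T$, and at least one contains an orbital of $K$. By (R2), (R3) and Eq. (4), the term is at most $N_T^C\delta(N_T)$. These terms sum to at most $e^{-N^{0.505}}\le\omega$.

In the other terms, replace each orbital by its counterpart in $\Lambda_{N'}$. By (R1), the total error is at most $e^{-N'^{0.4994}}\le\omega$. We now work in this box and write $\lesssim$ for inequalities up to a factor $N'^C$.

### Terms bounded directly

Let $\Omega=\max_TE_p$. By Eq. (A10) and (P2), the quotient in Eq. (B1) is always $\lesssim1$.

If $|K_1|\ge2$ or $\Omega\le4N'^{C_0}\omega$, the first factor is $\lesssim\omega$. If $\Omega$ is larger and $|K_2|\ge2$, the first factor is $\lesssim\Omega$ and the quotient is $\lesssim\omega/\Omega$. All these terms are $\lesssim\omega$.

What remains is $K=\{p,q\}$, with one orbital in each factor, $|T|\in\{1,3\}$ and $|\Delta_T|\ge8\omega$. Replacing the denominator by $\Delta_T$ costs $\lesssim\omega$. The two assignments of $p,q$ then combine into

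$$
\pm\frac{V(-p,T)V(-T,-q)-V(-q,T)V(-T,-p)}{\Delta_T}, \tag{B2}
$$

with a sign depending only on $|T|$. This also holds when $T$ meets $K$, because coefficients with a repeated index vanish.

### Three intermediate orbitals

Up to sign, the numerator of Eq. (B2) is

$$
\sum_{x,y}\Phi_T(x)\Phi_{-T}(y)\big[\phi_{-p}(x)\phi_{-q}(y)-\phi_{-q}(x)\phi_{-p}(y)\big].
$$

The bracket is $\lesssim\omega\,e^{\operatorname{osc}[x,y]}$ by Eq. (A6). Moving an endpoint by three sites changes the oscillation by $O(\ln N')$. Hence Eq. (A11) and (P3) give

$$
|\Phi_T(x)\Phi_{-T}(y)|\lesssim e^{N'^{0.4}}\,\Omega\,e^{-\operatorname{osc}[x,y]}.
$$

The oscillation factors cancel. Since $|\Delta_T|\gtrsim\Omega$, Eq. (B2) is $\lesssim e^{N'^{0.4}}\omega$.

### One intermediate orbital

For $T=\{r\}$, antisymmetry and Eq. (A8) turn Eq. (B2) into

$$
\sum_{\mu=\pm r}\frac{\langle\phi_p,F\phi_\mu\rangle\langle\phi_\mu,F\phi_{-q}\rangle}{2\epsilon_\mu}=\sum_{\mu=\pm r}\frac{\epsilon_\mu}{2}\langle X\phi_p,\phi_\mu\rangle\langle\phi_\mu,X\phi_{-q}\rangle+O(N'^C\omega).
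$$

Extend the last expression to a sum over all orbitals $r$ of the box. Those with $E_r\le4N'^{C_0}\omega$ add $\lesssim\omega$. If $N'<L$, those that are not inner add $\lesssim\delta(N')\le\omega$, by (R3) and the definition of inner orbitals.

By completeness, the full sum is $\langle\phi_p,X^TMX\phi_{-q}\rangle$. The matrix $X^TMX$ connects only sites of opposite parity at distance at most five. Equation (A4) makes this $\lesssim\omega$.

There are at most $N'^C$ terms in total, and $N'^{0.4}\le N^{0.441}$. This proves Eq. (5).

## Appendix C: Energy denominators

**One level.** On an interval of $m$ sites, condition on the ratios of the couplings. The largest coupling has density at most $m$, and all eigenvalues are proportional to it. Thus, for $E>0$ and $\varepsilon\le1/2$,

$$
\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}M_I)\le\varepsilon E\big)\le4m^2\varepsilon. \tag{C1}
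$$

**Two levels.** Suppose an energy interval contains two eigenvalues of the box $\Lambda_N$. By interlacing, it contains an eigenvalue of $M_{<x}\oplus M_{>x}$ for every $x$. Take the last $x$ for which it contains one of $M_{>x}$. Applying interlacing at $x+1$ shows that it also contains one of $M_{\le x}$.

These two blocks are independent. By Eq. (C1) and a union bound, all pairs satisfy $|E_p-E_q|>\vartheta\max(E_p,E_q)$, except with probability $CN^4\vartheta$.

**Moving a single level.** We use a lattice version of the duality for squared eigenfunctions [14]. Let $\psi$ be a normalized eigenvector with eigenvalue $E_p$. Let $\varphi$ solve the same recurrence, without boundary conditions, with

$$
t_x[\psi(x)\varphi(x+1)-\psi(x+1)\varphi(x)]=1.
$$

Put $w=\psi\varphi$. We claim that

$$
\sum_x[w(x+1)-w(x)]\,\frac{\partial E_q}{\partial\ln t_x}=\delta_{pq}. \tag{$*$}
$$

For an eigenvector $f$ with eigenvalue $E'$, and for $g=\psi,\varphi$, define

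$$
W_g(x)=t_x[f(x)g(x+1)-f(x+1)g(x)],\qquad Dg(x)=t_xg(x+1)-t_{x-1}g(x-1).
$$

Then $W_g(x)-W_g(x-1)=(E_p-E')fg$ and $W_g(x)+W_g(x-1)=fDg-gDf$. The product $W_\psi W_\varphi$ vanishes at both ends. Summing its differences gives, for $E'\ne E_p$,

$$
\sum_x\Big[\tfrac12f^2(\psi D\varphi+\varphi D\psi)-w\,fDf\Big]=0.
$$

Replacing $f$ by $(-1)^xf$ reverses $E'$ and $fDf$. So $\sum wfDf=0$ when $E'\ne\pm E_p$. Taking $f=(-1)^x\psi$ and using $\psi D\varphi-\varphi D\psi=2$ gives $\sum w\psi D\psi=-1/2$. For normalized $f$ we have $\partial E'/\partial\ln t_x=2t_xf(x)f(x+1)$, so summation by parts proves $(*)$.

In particular, every signed sum of energies is a nonconstant analytic function of the couplings. The spectrum of $H_0$ is therefore almost surely simple.

To bound $w$, choose $x_0$ with $\psi(x_0)^2\ge1/(2N)$, and take $\varphi(x_0)=0$. For $x\neq x_0$, $w(x)$ is then, up to sign, a diagonal entry of $(M'-E_p)^{-1}$, where $M'$ is $M$ with $x_0$ deleted. Direct substitution shows that this inverse equals $Q\hat GQ^T$. Here $\hat G$ is the inverse of $M-E_p$ on $\psi^\perp$, and $Q=1-|\psi\rangle\langle x_0|/\psi(x_0)$. On the spacing event above, it follows that $|w|\le CN/(\vartheta E_p)$.

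**Up to six levels.** Let $\rho=\sum_{q\in K}\pm E_q/E_p$, where $E_p$ is the largest energy in $K$. Take $\vartheta=\sqrt\varepsilon$. Equation (A1) gives $|\partial\ln E_p/\partial\ln t_x|\le1$.

On the spacing event, if $|\rho|\le\varepsilon$ and $\vartheta\le cN^{-2}$, then $(*)$ provides a bond with $|\partial\rho/\partial\ln t_x|\ge c\vartheta N^{-2}$. Fix the other couplings. By Bézout's theorem, applied to the equations $P(E_q)=0$ and one linear equation, $\rho$ takes each value at most $(2N)^6$ times with nonzero derivative. The set of such $t_x$ thus has measure at most $CN^8\varepsilon/\vartheta$.

Summing over $x$, $K$ and the signs gives

$$
\mathbb P\Big(\big|\textstyle\sum_K\pm E_q\big|\le\varepsilon\max_KE_q\ \text{ for some }1\le|K|\le6\Big)\le N^C\sqrt\varepsilon. \tag{C2}
$$

For $\vartheta>cN^{-2}$ this bound is trivial. Equation (C2) proves (P2).

## Appendix D: Wavefunctions of the non-interacting model

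### The random walk

Property (P1) fails with probability at most $2/N$. The two-step increments of $U$ are independent symmetric Laplace variables. Except with probability $C/N$, all intervals in the box satisfy

$$
\operatorname{osc}I\le\sqrt{|I|}\,\ln^2N,\qquad\text{and}\qquad\operatorname{osc}I\ge\sqrt{|I|}/\ln^2N\ \text{ if }|I|\ge\sqrt N. \tag{D1}
$$

The upper bound is Bernstein's inequality. For the lower bound, divide $I$ into about $\ln^4N$ pieces. Each achieves the stated oscillation independently with probability at least $c$.

We also use a counting bound. Cut an interval into pieces of even length, each with $\eta_I>\omega$. Since a cut has rank two, the number of orbitals with energy at most $\omega$ is at most the number of cuts.

### Imaginary energies

The quantity $|P_I(i\omega)|$ is a monomer–dimer partition function [15], with weight $\omega$ per monomer and $t_x^2$ per dimer. Restricting the allowed configurations only decreases it.

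Let $\Theta_I(z)$ be the end-to-end resolvent entry of $M_I$, that is, the product of its couplings divided by $P_I(z)$. It satisfies $|\Theta_I(i\omega)|\le1/\omega$. Equation (A2) gives $|G(x,y;i\omega)|\le|\Theta_{[x,y]}(i\omega)|$.

Take $x'<y'$ of opposite parity in $[x,y]$, and keep only configurations in which the sites strictly between them are paired among themselves. The two outer intervals each contribute at most $1/\omega$, so

$$
|\Theta_{[x,y]}(i\omega)|\le\omega^{-2}e^{(-1)^{x'}(U(y')-U(x'))}.
$$

Choose the odd site to minimize $U$ and the even site to maximize it. By (P1),

$$
\omega|G(x,y;i\omega)|\le N^4\omega^{-1}e^{-\operatorname{osc}[x,y]}. \tag{D2}
$$

For $x,y$ of equal parity, keeping only a single monomer at $x$ or at $y$ gives

$$
\omega|G(x,y;i\omega)|\le e^{-|U(x)-U(y)|}. \tag{D3}
$$

### Proof of (P3) for $E_p\le e^{-N^{0.31}}$

Take the residue of Eq. (A2) at $E_p$. The spectra are symmetric, so $|P_I(E)|\le|P_I(iE)|$ for real $E$. Therefore

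$$
|f_p(x)f_p(y)|\le2Y_pE_p|G(x,y;iE_p)|,\qquad Y_p=\prod_{q\ne p}\frac{E_p^2+E_q^2}{|E_p^2-E_q^2|}. \tag{D4}
$$

The factors with $E_q>NE_p$ have product $O(1)$. Every other factor is at most $N^C$, by (P2).

To count those factors, cut the box into even pieces of length about $N^{0.62}/\ln^5N$. By Eqs. (A3) and (D1), each has $\eta_I>NE_p$. There are thus at most $CN^{0.38}\ln^5N$ such factors, and $Y_p\le e^{N^{0.39}}$. Equation (D2) now gives (P3).

### Proof of (P3) at the remaining energies

For $0<E\le2$ and an integer $m$, put $\Gamma=10+|\ln E|$ and $s=1/(\Gamma+\ln m)$. Equation (C1) gives

$$
\mathbb E\,\|(E-M_I)^{-1}\|^{2s}\le C\qquad(|I|\le m). \tag{D5}
$$

We claim that for each $\theta>0$ there is $m=m(E)\le C_\theta\Gamma^{9/4}$ such that

$$
\mathbb E\,|\Theta_I(E)|^s\le\theta\qquad(|I|=m). \tag{D6}
$$

By Eq. (D5), convergence of $|\Theta_I|^s$ to zero in probability implies convergence of its mean.

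*Small $E$.* Take $m=2\lfloor\Gamma^{9/4}\rfloor$ and let $E\to0$. With probability tending to one, (P1) and Eq. (D1) hold on $I$ with $m$ in place of $N$, and the spectrum stays at distance at least $E/m^3$ from $E$.

Pieces of length about $\Gamma^2/\ln^5\Gamma$ show that at most $C\Gamma^{1/4}\ln^5\Gamma$ orbitals have energy below $mE$. As in Eq. (D4), this gives $|\Theta_I(E)|\le e^{\Gamma}|\Theta_I(iE)|$. Equations (D1) and (D2) yield

$$
\ln|\Theta_I(E)|\le C\Gamma-c\,\Gamma^{9/8}/\ln^2\Gamma .
$$

Hence $s\ln|\Theta_I(E)|\to-\infty$, which proves Eq. (D6) for small $E$.

*Fixed $E$.* We use Furstenberg's theorem [16]. It concerns independent, identically distributed matrices in $SL(2,\mathbb R)$ with integrable log-norm. If their support generates a noncompact group preserving no finite set of lines, the norm of their product almost surely grows exponentially.

Our transfer matrices are $\operatorname{diag}(1/t,t)\begin{pmatrix}E&-1\\1&0\end{pmatrix}$. Their group contains all positive diagonal matrices of determinant one. An invariant finite set of lines would thus consist of coordinate axes, which is impossible for $E\ne0$.

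The entries of the product are characteristic polynomials of $I$ and of $I$ with end sites removed, divided by couplings. By Cramer's and Jacobi's formulas, its norm is at most

$$
C\,t^{-1}\big(1+\|(E-M_I)^{-1}\|\big)^2/|\Theta_I(E)|,
$$

where $t$ is the coupling that follows $I$. With Eq. (C1), this shows that $|\Theta_I(E)|$ decays exponentially in $m$, in probability. So Eq. (D6) holds for some $m$. By continuity and Eq. (D5), the same $m$ works near $E$. Compactness completes the claim.

*Joining blocks.* When adjacent intervals are joined by a coupling $t$, we have $P_{I\cup I'}=P_IP_{I'}(1-\xi t^2)$, with $\xi$ independent of $t$. For $s\le1/4$,

$$
\sup_{\xi\in\mathbb C}\int_0^1|1-\xi t^2|^{-s}dt\le C_1 .
$$

Divide $[x,y]$ into blocks of length $m$ and a remainder. Factor Eq. (A2), attaching the intervals from left to right, and integrate the joining couplings from right to left. Take $\theta=1/(2C_1)$. Since $|\Theta_I(z)|\le|\Theta_I(\operatorname{Re}z)|$, we obtain

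$$
\mathbb E\,|G(x,y;z)|^s\le C\,2^{-|x-y|/m}\qquad(\operatorname{Re}z=E).
$$

Use the grid $z=E(1+iN^{-C_0-2})$, with $E$ in a geometric progression of ratio $1+N^{-C_0-3}$ covering $[e^{-N^{0.31}},2]$. It has at most $N^C$ points. By Markov's inequality, except with probability $C/N$, all grid points and all $x,y$ satisfy

$$
|G(x,y;z)|\le\exp\big(C\Gamma\ln N-c|x-y|\Gamma^{-5/4}\big).
$$

Let $z$ be the grid point nearest $E_p$. For every real $\xi$ we have $|E_p-\xi|\le(1+C/N)|z-\xi|$. For every other eigenvalue $E'$, (P2) gives $|z-E'|\le(1+C/N)|E_p-E'|$. The residue of Eq. (A2) therefore obeys $|f_p(x)f_p(y)|\le C|G(x,y;z)|$.

Multiply by $e^{\operatorname{osc}[x,y]}$, use Eq. (D1), and maximize over $|x-y|$. The result is at most $\exp(C\Gamma^{5/4}\ln^4N)\le e^{N^{0.39}}$. This completes (P3).

### Proof of (P4)

Equations (A3) and (A5) imply the following for sites $x,x'$ of equal parity in an interval $I$:

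$$
|f_p(x)|\le2e^{(-1)^x(U(x)-U(x'))}+E_p|I|e^{\operatorname{osc}I}. \tag{D7}
$$

A centered random walk of finite variance stays below a level $h\ge1$ for $\ell$ steps with probability $O(h/\sqrt\ell)$. Except with probability $CN^{-c}$, $U$ thus exceeds $N^{0.4982}$ somewhere in $[0,N^{0.997}]$, and also falls below $-N^{0.4982}$ there. On $|x|\le N^{0.996}$, Eq. (D1) gives $|U|\le CN^{0.498}\ln^2N$.

Apply Eq. (D7) with $I=[-N^{0.996},N^{0.997}]$. Take $x'$ at or next to the high point for even $x$, and the low point for odd $x$. This shows that no orbital with $E_p<e^{-N^{0.499}}$ is inner.

For an inner orbital, apply (P3) between a site witnessing that it is inner and an end of the box. The oscillation is at least $c\sqrt N/\ln^2N$, which gives the bound at the ends.

### Proof of (P5)

If $E_p\ge e^{-N^{0.496}}$, the claim follows from (P3), because $\operatorname{osc}[x,y]\ge N^{0.4975}/\ln^2N$.

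For lower energies, partition the region $|x|\ge N^{0.995}$ into blocks of length about $N^{0.991}$. Within a block, the last term of Eq. (D7) is much smaller than $e^{-N^{0.47}}$.

Suppose (P5) fails at odd sites $x,y$. By Eq. (D7), $U(x)$ and $U(y)$ are within $2N^{0.47}$ of the minima of $U$ over the odd sites of their blocks. By Eqs. (D3) and (D4), $|U(x)-U(y)|\le2N^{0.47}$. The two block minima thus differ by at most $6N^{0.47}$.

Their difference contains, as an independent summand, the increment of $U$ across $|x|<N^{0.995}$. That increment has density at most $CN^{-0.4975}$. A union bound over $CN^{0.018}$ pairs of blocks gives probability at most

$$
CN^{0.018+0.47-0.4975}=CN^{-0.0095}.
$$

Even sites are treated in the same way, with maxima. This completes the proof of Proposition 2.

## Appendix E: Ranges of the orbitals

Let $N=N_j<L$, and extend an inner orbital of $\Lambda_N$ by zero to the next box. By (P4), it solves the eigenvalue equation there up to an error $2e^{-N^{0.4996}}$. By (P2), the nearby eigenvalues of the larger box are separated by at least $e^{-2N^{0.499}}$.

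It therefore lies within $\frac12e^{-N^{0.4995}}$ of a unique orbital of that box, in both wavefunction and energy. That orbital is again inner. Iterating gives a descendant in the full chain, with total error at most $e^{-N^{0.4995}}$. By orthogonality, distinct orbitals have distinct descendants.

Define $N_p$ as the smallest $N_j<L$ for which $p$ descends from an inner orbital of $\Lambda_{N_j}$. Set $N_p=L$ if there is none. This gives (R1).

For (R3), apply (R1) at a scale between $N^{0.99}$ and $N^{0.992}$. Such a scale exists by construction.

For (R2), let $N_p=N=N_j$ with $j\ge1$, and put $N_-=N_{j-1}\ge N^{0.999}$. For $|x|\le N_-^{0.996}$, expand the site vector $|x\rangle$ in the orbitals of $\Lambda_{N_-}$. Those that are not inner have coefficients at most $e^{-N_-^{0.47}}$. The inner ones are close to their descendants, which are orthogonal to $u_p$ and $v_p$. Hence $f_p$ has norm at most $e^{-N^{0.469}}$ on $|x|\le N^{0.995}$.

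Finally, apply (P5) to the counterpart of $p$ in $\Lambda_N$, which is $p$ itself if $N=L$. The norms of its odd part on $x\le-N^{0.995}$ and on $x\ge N^{0.995}$ have product at most $Ne^{-N^{0.47}}$. One of them is therefore much smaller than $\delta(N)$, and the same holds for the even part. Together with the bound near the cut and (R1), this shows that $p$ is $\delta(N)$-resolved. $\square$
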